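\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}

\title{Critical points of degenerate polyconvex energies in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

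\begin{abstract}
We study Lipschitz critical points of $\int g(\det Du)\,dx$ with $g$ strictly convex. In the plane their Jacobian is constant, by theorems of Tione and of Guerra and Tione. We prove that this is false in every dimension $n\ge3$, for $g(t)=t^2$ and for every $g\in C^2$ with $g''>0$. In these dimensions critical points need not be minimizers, and their Jacobians need not be compact. On the other hand, in every dimension the Jacobian is constant if its nonzero values stay away from zero, and in particular if the map is stationary.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B38, 35B65, 35D30, 35J70, 49J45.}

\section{Introduction}

Let $\Omega\subset\R^n$ be open and connected, $n\ge2$, let $g\in C^1(\R)$ be strictly convex, and set
\[
\E(u)\doteq\int_\Omega g(\det Du)\,dx,\qquad u\in\Lip(\Omega,\R^n).
\]
The map $u$ is a \emph{critical point} of $\E$ if, in the sense of distributions,
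\begin{equation}\label{EL}
\dv\big(g'(\det Du)\cof^T(Du)\big)=0.
\end{equation}
The rows of $\cof^T(Du)$ are divergence free. Hence we may and do assume $g'(0)=0$, and every map with constant Jacobian is critical. This paper is about whether there are other critical points.

Tione \cite{T} studied the question under the assumption
\begin{equation}\label{HP}\tag{HP}
g\in C^2(\R),\qquad g''>0,\qquad g(0)=g'(0)=0.
\end{equation}
For $n=2$ he proved that $\det Du$ is constant if $|\det Du|\ge\delta>0$, and locally constant on an open set of full measure if $\det Du\ne0$ a.e. For $n\ge3$ he reached the same conclusions assuming in addition that $\det Du>0$, and he also treated solutions of class $C^1$ or $W^{2,1}$. Guerra and Tione \cite{GT} then settled the planar case: for $n=2$ every Lipschitz critical point has constant Jacobian. Their proof uses the renormalization property of planar continuity equations \cite{BG}. This tool is two-dimensional, since generic level sets of Lipschitz maps from $\R^3$ to $\R^2$ can branch \cite{ABC}. To our knowledge the problem was open for $n\ge3$.

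We show that the answer changes in dimension three. The result holds whenever, for some $1<q\le2$ and $C\ge1$,
\begin{equation}\label{G}\tag{G}
C^{-1}|t|^{q-1}\le|g'(t)|\le C|t|^{q-1}\qquad\text{for }|t|\le1.
\end{equation}
Every $g$ as in \eqref{HP}, for instance $g(t)=t^2$, satisfies \eqref{G} with $q=2$.

\begin{theoremint}\label{thm:main}
Let $n\ge3$ and let $g$ satisfy \eqref{G}. There is a solution $u\in\Lip(\R^n,\R^n)$ of \eqref{EL} such that $\det Du=1$ on a nonempty periodic open set and $\det Du=-1$ on another one. Moreover $u(x)-Ax$ is bounded for some $A\in\R^{n\times n}$.
\end{theoremint}

Thus, under \eqref{HP} and for $n\ge2$, all Lipschitz critical points have constant Jacobian if and only if $n=2$. In our example the nonzero values of the Jacobian accumulate at $0$. This is the only way in which constancy can fail:

\begin{theoremint}\label{thm:gap}
Let $n\ge2$, let $g\in C^1(\R)$ be strictly convex and let $u\in\Lip(\Omega,\R^n)$ solve \eqref{EL}. Suppose there is $\delta>0$ such that at a.e.\ point either $\det Du=0$ or $|\det Du|\ge\delta$. Then $\det Du$ is constant.
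\end{theoremint}

A critical point is \emph{stationary} if it is also critical for inner variations, that is, if $\dv(Du^TDf(Du)-f(Du)\id)=0$ for $f(X)=g(\det X)$. The next statement extends \cite[Theorem 2]{T} from the plane to all dimensions.

\begin{theoremint}\label{thm:stat}
Let $n\ge2$ and let $g\in C^1(\R)$ be strictly convex. Every Lipschitz stationary point of $\E$ has constant Jacobian.
\end{theoremint}

It is also proved in \cite{GT} that planar critical points are minimizers, and that the Jacobians of bounded sequences of approximate solutions converge strongly. The second fact answers a question of Kirchheim, M\"uller and \v Sver\'ak \cite[Question 10]{KMS} on the differential inclusion associated with $\det(X)^2$. All of this fails for $n\ge3$, already for exact solutions.

\begin{theoremint}\label{thm:cpt}
Let $n\ge3$, let $g$ satisfy \eqref{G} and let $\Omega=(0,1)^n$. There are equi-Lipschitz critical points $u_j$, converging uniformly to a linear map, such that:
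\begin{enumerate}
\item no subsequence of $\det Du_j$ converges in $L^1(\Omega)$;
\item for large $j$, $u_j$ does not minimize $\E$ among Lipschitz maps with its boundary values;
\item if $g(t)=t^2$, no weak-$*$ limit point of $(Du_j,\det(Du_j)\cof^T(Du_j))$ takes its values a.e.\ in the set $\{(X,\det(X)\cof^T(X)):X\in\R^{n\times n}\}$.
\end{enumerate}
\end{theoremint}

Here is the idea behind Theorem \ref{thm:main}. Give each sheet of $u$ the weight $|g'(\det Du)|$. As was exploited in \cite{GT}, equation \eqref{EL} makes the total weight locally constant in the target. This allows a sheet to split into $2N$ lighter ones, half of them orientation reversing. In $\R^3$ the new sheets can be realized as disjoint thickened graphs, at the price that each of them misses a thin neighborhood of a graph in the target. We fill these holes by splitting again, and so on. The difficulty is to keep the map Lipschitz. For this we let the sheets slide against each other inside a hole and then permute them cyclically, so that one long loop around the hole is replaced by many short ones. This produces the small factor in \eqref{gain}.

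Our example has $\det Du=0$ on an open set, and we do not know whether there is one with $\det Du\neq0$ a.e. Theorem \ref{thm:main} also leaves open integrands that are flatter than quadratic at the origin, such as $t^4$.

Section \ref{s:pre} contains three auxiliary lemmas. Theorems \ref{thm:gap} and \ref{thm:stat} are proved in Section \ref{s:rigid}, Theorem \ref{thm:main} in Section \ref{s:example}, and Theorem \ref{thm:cpt} in Section \ref{s:approx}.

\subsection{Notation}
The matrix $\cof(X)$ is defined by $X\cof(X)=\det(X)\id$, and $|E|$ is the volume of $E$. PL means piecewise linear. We use without comment the basic facts on PL balls, discs and regular neighborhoods \cite{RS}. For finitely supported probability measures on a metric space, $d_\infty(\mu,\mu')$ is the least $r$ such that some coupling of $\mu$ and $\mu'$ moves all mass by at most $r$. By Hall's theorem,
\begin{equation}\label{hall}
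d_\infty(\mu,\mu')\le r\iff\mu(A)+\mu'(A')\le1\ \text{ whenever }d(A,A')>r.
\end{equation}
If $\mu$ and $\mu'$ are averages of $N$ Dirac masses, an optimal coupling is given by a permutation.

\section{Three auxiliary lemmas}\label{s:pre}

The first lemma is the PL version of Moser's theorem \cite{Ku,HP}. We include the proof because we need to fix the boundary.

\begin{lemma}\label{lem:moser}
Let $Y$ be a compact connected PL $3$-manifold, and let $\mu,\mu'$ be measures on $Y$ with positive piecewise constant densities and equal total mass. Some orientation preserving PL homeomorphism of $Y$, equal to the identity on $\partial Y$, pulls $\mu$ back to $\mu'$.
\end{lemma}

\begin{proof}
Triangulate $Y$ so that both densities are constant on simplices. Identify two adjacent simplices, affinely on each, with a bipyramid on which $\mu$ is Lebesgue measure and whose axis passes through the barycenter of the common face. Move the barycenter along the axis and extend affinely to the six tetrahedra around it. This map fixes the boundary of the bipyramid and has constant Jacobian on each of the two simplices. Pulling back by it redistributes the mass of the two simplices in any desired proportion. Finitely many such moves along a spanning tree turn $\mu$ into $\mu'$.
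\end{proof}

The second lemma is the routing argument of Kolmogorov and Barzdin, see \cite{GG}. A \emph{voxel} is a unit lattice cube, labelled by a point of $\Z^3$. In a \emph{path} of voxels, consecutive ones share a face.

\begin{lemma}\label{lem:route}
In the box $\{0,\dots,6k-1\}^3$, call terminals the voxels $(2i,2j,0)$ with $0\le i,j<k$. Any disjoint pairs of terminals can be joined by disjoint paths of between $k$ and $20k$ voxels, which meet the bottom layer only at their ends.
\end{lemma}

\begin{proof}
To join $(2i,2j,0)$ to $(2i',2j',0)$, pick $h\in\{k,\dots,3k-1\}$. Go up, then along the line $\{x_2=2j+1,\ x_3=2h\}$, then along $\{x_1=2i'+1,\ x_3=2h+1\}$, and then down. By parity, lines of different directions are disjoint. So two paths can meet only if they have the same $h$, and the same $j$ or the same $i'$. Each pair competes with at most $2k-2$ others, so $h$ can be chosen greedily.
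\end{proof}

The third lemma spreads a Dirac mass over a graph by short moves.

\begin{lemma}\label{lem:spread}
Let $G$ be a finite connected graph with its path distance. There are probability measures $\Pi_j(x)$ on $G$, for $x\in G$ and $0\le j\le I$, with rational masses, such that $\Pi_0(x)=\delta_x$, $\Pi_I(x)$ does not depend on $x$, and
\[
d_\infty(\Pi_j(x),\Pi_{j'}(x'))\le6\qquad\text{whenever }d(x,x')\le1,\ |j-j'|\le1.
\]
\end{lemma}

\begin{proof}
Let $\Delta\ge1$ be the diameter of $G$ and $\eps=1/(2\#G)$. For $j\le\Delta$, let $\Pi_j(x)$ give mass $\eps^{d(x,y)}$ to each $y$ with $0<d(x,y)\le j$, and the remaining mass, at least $1/2$, to $x$.

We check \eqref{hall} with $r=5$. If $d(A,A')\ge6$, we may assume by symmetry that $e\doteq d(x,A)\ge3$. If $e>j$ then $\Pi_j(x)(A)=0$. Otherwise $\Pi_j(x)(A)\le\eps^{e-1}$. Take $y$ on a shortest path from $x$ to $A$ with $d(y,A)=2$. Then $y\notin A'$ and $d(x',y)\le e-1\le j'$, so $\Pi_{j'}(x')(A')\le1-\eps^{e-1}$, as required.

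Next interpolate linearly from $\Pi_\Delta(x)$ to the uniform measure in $\eps^{-\Delta}$ equal steps. At a fixed step, the bound $5$ between neighboring points persists. All these measures give mass at least $\eps^\Delta$ to every point, and one step changes the mass of any set by at most $\eps^\Delta$. If $A,A'$ are nonempty and $d(A,A')\ge2$, some point lies in neither. Hence consecutive steps are at distance at most $1$ by \eqref{hall}.
\end{proof}

\section{Exact solutions: rigidity}\label{s:rigid}

The proof below is an induction on the number of sheets, in which nearby sheets are collapsed to their barycenter. This device comes from the theory of multiple valued functions, compare \cite{DS}.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $J=\det Du$ and $\beta=g'(J)$, with $\beta=0$ on the exceptional null set. Then $\beta J=|\beta||J|$, and there is $b>0$ such that $|\beta|\ge b$ wherever $\beta\ne0$. It suffices to show that $\beta$ is locally constant.

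\emph{Step 1: the weighted inverse.} For a.e.\ $y\in\R^n$ and $\eta\in\Lip_c(\Omega)$ define
\[
\nu_y\doteq\sum_{x\in u^{-1}(y)}|\beta(x)|\,\delta_x,\qquad F_\eta(y)\doteq\int\eta\,d\nu_y.
\]
By the area formula $F_\eta\in L^1$, and $F_\eta$ has compact support. Testing \eqref{EL} with $\eta\,\phi\circ u$, for $\phi\in C_c^\infty(\R^n,\R^n)$, gives
\begin{equation}\label{DF}
DF_\eta(y)=\int D\eta\,(Du)^{-1}\,d\nu_y.
\end{equation}
The matrix $(Du)^{-1}$ is bounded on $\{\beta\ne0\}$. So if all $F_\eta$ are in $L^p$, they are all in $W^{1,p}$. By Sobolev embedding they are all bounded, and then Lipschitz, with a constant controlled by $\spt\eta$ and $\Lip(\eta)$. Thus $\nu_y$ extends weakly-$*$ continuously to all $y$. Each $\nu_y$ is a locally finite sum of atoms of mass at least $b$, contained in $u^{-1}(y)$. Moreover a.e.\ $x$ with $\beta(x)\ne0$ is an atom of $\nu_{u(x)}$.

\emph{Step 2: the induction.} Let $m(x)=\nu_{u(x)}(\{x\})$. We prove that $\beta$ is constant near $x_0$ by induction on $\lfloor m(x_0)/b\rfloor$. Choose balls $U'\Subset U\Subset\Omega$ centered at $x_0$ such that $\nu_{u(x_0)}$ has no atoms in $\overline U\setminus\{x_0\}$. For $y$ in a small ball $B$ around $u(x_0)$ we have $\nu_y(\overline U\setminus U')<b$, hence $\nu_y(\overline U\setminus U')=0$. By \eqref{DF}, $\nu_y(U)$ equals $c\doteq m(x_0)$ for all $y\in B$. Put $O=U\cap u^{-1}(B)$. If $c=0$, then $\beta=0$ a.e.\ in $O$.

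If $c>0$, consider the Lipschitz functions on $B$
\[
w(y)\doteq\frac1c\int_Ux\,d\nu_y,\qquad d(y)\doteq\int_U|x-w(y)|\,d\nu_y.
\]
On the open set $O_+=O\cap\{d\circ u>0\}$ we have $m\le c-b$, so $\beta$ is locally constant there by induction. Take a smooth $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$, and set
\[
\pi^\eps(x)\doteq w(u(x))+\theta\big(d(u(x))/\eps\big)\big(x-w(u(x))\big).
\]
At a.e.\ point of $O\cap\{\beta\ne0\}$ we have $|x-w(u(x))|\le d(u(x))/b$. Hence on this set $D\pi^\eps$ is bounded uniformly in $\eps$. It also converges a.e.\ to $\id$: this is clear in $O_+$, and on the rest of the set $\pi^\eps(x)=x$.

Let $\eta\in C_c^\infty(O)$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$, and $\zeta\in C_c^\infty(B)$ equal to $1$ near $u(\spt\eta)$. We claim that
\[
\int_O\beta\det D\big(\chi\,(\zeta\circ u)\,(\eta\circ\pi^\eps),\pi^\eps_2,\dots,\pi^\eps_n\big)\,dx=0.
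\]
Write $\zeta=\zeta_1+\zeta_2$, with $\zeta_1$ and $\zeta_2$ compactly supported in $\{d<\eps\}$ and $\{d>0\}$. The term with $\zeta_2$ vanishes because $\beta$ is locally constant in $O_+$. In the term with $\zeta_1$ we have $\pi^\eps=w\circ u$, so by the area formula it equals $c\int_B\det D(\zeta_1\,\eta\circ w,w_2,\dots,w_n)\,dy=0$. Letting $\eps\to0$ gives $\int\beta\,\partial_1\eta=0$. The same holds for the other partial derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
The inner variation equation says that $g'(J)J-g(J)$ is constant, where $J=\det Du$. By strict convexity, $t\mapsto g'(t)t-g(t)$ is strictly monotone on each side of $0$. So $J$ takes at most two values, and Theorem \ref{thm:gap} applies.
\end{proof}

\section{Exact solutions: nonconstant Jacobians}\label{s:example}

It suffices to prove Theorem \ref{thm:main} for $n=3$, since $(x',x'')\mapsto(u(x'),x'')$ then works in higher dimensions. Put $\gamma=1/(q-1)\ge1$.

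We use four large parameters, chosen in the order $M,N,R,\Lambda$. Constants $C$ depend only on $g$, and $\asymp$ means comparability up to such constants. Constants $C_M$ may also depend on $M$, and constants $C_*$ on all four parameters. An \emph{absolute} constant depends on nothing. Whenever a PL map has to be chosen in one of finitely many situations, up to dilation, we make one choice for each situation. This gives uniform bounds for the maps and their inverses.

\subsection{Holes}

Let $D=[0,M]^2$ and let $c_0$ be a large absolute integer. An \emph{edge block} is a prism over $D$, cut by horizontal planes into $c_0M$ slices of height $1$, then at most $R$ \emph{long} slices of height $M$, and then again $c_0M$ slices of height $1$. Its \emph{caps} are its two bases. A \emph{vertex block} is the cube $[0,c_0M]^3$ with some marked squares in its top face, also called caps. These have side $M$ or $2M$ and corners in $M\Z^3$. They are disjoint from each other and from the edges of the cube, and each is identified with $D$ by a similarity.

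A block may be dilated by a factor $a>0$, its \emph{scale}. Undoing the dilation and compressing each long slice to height $1$ gives \emph{lattice coordinates}. The \emph{wall} of a block is its boundary minus the open caps. In lattice coordinates it is a union of unit squares, the \emph{tiles}. A tile is long if it lies in a long slice.

In the next definition $C_0$ is an absolute constant, fixed in Subsection \ref{ss:thick}.

\begin{definition}
A \emph{hole} consists of the following data.
\begin{itemize}
\item[(H1)] An oriented surface $\Sigma$ without boundary, possibly noncompact and disconnected, glued from unit squares with at most $C_0$ squares around each corner. Each square has a scale $a$. The \emph{collar} $\cD=\Sigma\times[0,1]$ carries over each square the Euclidean metric dilated by $a$. It is oriented so that $\Sigma=\Sigma\times\{0\}$ has the boundary orientation. Distances in $\Sigma$ itself are measured in unit squares, ignoring scales.
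\item[(H2)] A locally finite decomposition of $\Sigma$ into compact \emph{pieces} $\Sigma_i$, with orientation preserving PL coverings $f_i:\Sigma_i\to S_i$, where $S_i$ is the wall of a block $B_i$ of scale $a_i$. Each boundary circle is shared by one vertex piece and one edge piece. The two corresponding caps have the same size, and the two coverings agree on the circle when the caps are identified with $D$. All ratios of scales are powers of $2$, and they are at most $C_0$ for a square and a piece that meet.
\item[(H3)] With respect to unit squares and lattice coordinates, $|Df_i^{-1}|\le C_0$ and the Jacobian of $f_i$ is at most $C_0R$. Each square meets at most $C_0M^2$ lifts of tiles that are not long.
\item[(H4)] PL maps $\psi_i:B_i\to\R^3$ with $\det D\psi_i=1$. For two pieces that share a circle, they define an embedding of the two blocks glued along the corresponding cap.
\item[(H5)] A PL embedding $\Phi:\cD\to\R^3$ with constant Jacobian $\Lambda/t$, where $0<|t|\le1$.
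\end{itemize}
We call $t$ the \emph{value} of the hole and $L\doteq\sup_i\|D\psi_i\|_\infty\cdot\|D\Phi^{-1}\|_\infty$ its \emph{cost}. Its \emph{background} is the map $U_0(\xi,s)\doteq\psi_i(f_i(\xi))$, $\xi\in\Sigma_i$.
\end{definition}

One should think of a sheet with $\det Du=t$ that ends along $\Phi(\Sigma)$. The blocks are the part of the target that it fails to cover, and the collar is the room available for the repair. We often identify $\cD$ with $\Phi(\cD)$ and omit the index of $f_i$ and $\psi_i$. The background has rank at most $2$, and $|DU_0|\le C_*\|D\psi\|_\infty$ by (H3).

We will use the following remark. Let $h$ be continuous on $\cD$, zero on $\Sigma\times\{0,1\}$, and locally Lipschitz inside with $|Dh|\le1$. Then
\begin{equation}\label{ext}
h\circ\Phi^{-1},\text{ extended by zero, is Lipschitz with constant }C\|D\Phi^{-1}\|_\infty.
\end{equation}
Indeed $|h(\xi,s)|\le a\min(s,1-s)$, while $\Phi(\cD)$ contains the ball around $\Phi(\xi,s)$ of radius $a\min(s,1-s)/(C\|D\Phi^{-1}\|_\infty)$.

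\subsection{From complexes to holes}\label{ss:thick}

By a \emph{complex} $X$ we mean a locally finite family of convex polyhedra, the cells, whose boundaries are subdivided into convex faces and which are glued in pairs along faces. Near each vertex, $X$ is required to be a finite covering, branched along the edges, of an ordinary polyhedral decomposition of Euclidean space, the local model. Each cell $c$ has a \emph{size} $a(c)$. We assume:
\begin{itemize}
\item[(K1)] The sizes of two cells that meet are equal or differ by a factor $2$. Each cell has at most $C$ faces, edges and vertices, and diameter at most $CMa(c)$, with $C$ absolute.
\item[(K2)] The tangent cones of the local models belong to an absolute finite list of rational cones.
\item[(K3)] After a translation and a dilation by $1/a(c)$, the cell $c$ with its faces belongs to a finite list of rational polyhedra that depends only on $M$.
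\end{itemize}

We now cover the $1$-skeleton by blocks. Let $\lambda=C_1/R$, with $C_1$ a large absolute integer. For a vertex $v$, let $a(v)$ be the smallest size of a cell containing it. For an edge $e$, let $a(e)$ be the larger of these numbers at its two ends. The blocks will have scales $\lambda a(v)$ and $\lambda a(e)$.

For each direction of an edge in (K2), fix a linear map of determinant $1$ that sends $e_3$ to a rational vector in that direction. It takes edge blocks to thin prisms, which we center on the edges. Around a vertex $v$, take the union of a cube centered at $v$ and of initial portions of the prisms that stick out of it. The portions have heights, in the edge blocks, that are multiples of $M\lambda a(e)$. We adjust the side of the cube so that the union has the volume of a vertex block. If $c_0$ is large, the prisms are disjoint outside the cube.

By Lemma \ref{lem:moser}, this union is a volume preserving PL image of a vertex block, with the caps going to the ends of the prisms. After dilating by $1/(M\lambda a(v))$, these maps form an absolute finite list. Suppose that $R$ is large and divisible by a suitable integer, both depending on $M$. By (K3), all these sets are then small compared with the cells, and what remains of each prism is exactly the image of an edge block. By (K1), it has at most $R$ long slices.

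Remove the interior of the lifts of these sets from $X$. This leaves a $3$-manifold $X^\circ$, which the faces cut into balls $c^\circ$. Let $\Sigma'=\partial X^\circ$, oriented as the boundary of the removed set. Its pieces are the components lying over the walls of the blocks, and they are coverings of those walls.

It remains to divide $\Sigma'$ into squares. Each $\Sigma'_c\doteq\Sigma'\cap c^\circ$ is a sphere with one hole for each face of $c$. Push the $1$-skeleton of $c$ onto $\Sigma'_c$, keeping its edges parallel to the axes along the prisms. These graphs cut $\Sigma'$ into annuli, the \emph{legs}. There is one leg for each face $F$, with middle curve $F\cap\Sigma'$. Arcs near the vertices of $F$ cut the leg into rectangles, one for each edge $e$ of $F$.

Identify such a rectangle with $[-M,M]\times[0,3]$ and give its squares the scale $\lambda a(e)$. We do this so that $\{0\}\times[0,3]$ lies on $F$ and $[-M,M]\times[1,2]$ is the part on the wall of the edge block. On that part the first coordinate parametrizes an arc of $\partial D$, and the second is an affine function of the lattice height. Thus each leg is a flat cylinder of length $2M$ and bounded circumference.

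After dividing the first coordinate and the blocks by $M$, the identifications on the vertex blocks and on the arcs of $\partial D$ can be taken from an absolute finite list. Hence, in the coordinates of (H3), the inverse of the covering has bounded derivative. The Jacobian of the covering is at most $CM$ on vertex blocks, and at most $C$ times the number of slices on edge blocks. A rectangle meets at most $CM^2$ tiles that are not long. So \emph{$\Sigma'$ satisfies \emph{(H1)--(H3)} with an absolute constant}, and this constant is our $C_0$.

\subsection{Filling a hole with cells}

The point of the next lemma is that neighboring cells can be placed at bounded distance in $\Sigma$, although the loops around the hole have length at least $M/C$, and that few cells are needed.

\begin{lemma}\label{lem:cells}
Let $N$ be a multiple of a suitable integer depending on $M$, and let $R\ge C_M$. For every hole there is a complex $X$ satisfying \emph{(K1)--(K3)}, with lists and constants independent of the hole and of $C_0$, with the following properties. Each cell $c$ lies in a block $B_i$, has size $2^{-j}a_i$ for some \emph{level} $j\ge0$, and has a \emph{position} in $\Sigma_i$.
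\begin{enumerate}
\item If a cell of level $j$ shares a face with another cell, their positions are at distance at most $C2^{-j}$. If a cell touches a cap, its position is within distance $C$ of a corresponding boundary circle.
\item A dyadic square of side $2^{-j}$ in $\Sigma$ contains the positions of at most $CNR$ cells of level $j$.
\item The cells of level $j\ge1$ are copies of the Whitney cubes of side $2^{-j}$ defined below. Each such cube has exactly $N$ copies positioned at each lift of a point of $S_i$ nearest to its center.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in lattice coordinates. For each \emph{label} $m\in\{1,\dots,N\}$ we define a decomposition $\cK_m$ of $B_i\setminus S_i$ into convex cells, and give each cell a point $p(c,m)\in S_i$. Faces are the two-dimensional intersections of cells, including those across a cap. To each face we attach a permutation of the labels, which is the identity unless stated otherwise. We arrange that:
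\begin{itemize}
\item[(a)] if the face from $c$ to $c'$ takes $m$ to $m'$, then $p(c,m)$ and $p(c',m')$ are at distance at most $C2^{-j}$ along the wall, where $j$ is the level of $c$;
\item[(b)] near a face whose permutation is not the identity, all the $\cK_m$ coincide.
\end{itemize}

\emph{Step 1: Whitney cubes.} Start from the maximal dyadic cubes $Q\subset B_i$ of side at most $1$ such that the interior of $3Q$ misses $S_i$. A cube of side $2^{-j}$ has level $j$. The sizes of touching cubes differ by a factor at most $2$, also across a cap. Let $p(Q,m)$ be a point of $S_i$ nearest to the center of $Q$, the same for all $m$. We now modify some of the unit cubes. All new cells have level $0$.

\emph{Step 2: edge blocks.} Let $D_0=[2,M-2]^2$, which has perimeter $P=4(M-4)$, and assume that $P$ divides $N$. The cylinder $(\R/\Z)\times[0,2]$ with the identification $(\varphi,2)\sim(-\varphi,2)$ is a disc. Fix a rational PL homeomorphism from it onto a square, isometric on the boundary. Dilating by $P$, we get coordinates $(\varphi,\rho)\in(\R/P\Z)\times[0,2P]$ on $D_0$, with $\varphi=0$ at a corner. They are affine on a fixed number of triangles, whose $1$-skeleton contains the \emph{slit} $\{\rho=2P\}$. Let $\bar m\in\{0,\dots,P-1\}$ be the residue of $m$, and define off the slit
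\[
\theta_m\doteq\varphi+\min(\rho,\bar m)\in\R/P\Z.
\]
Let $\cL_m$ be obtained by cutting the triangles along the curves $\theta_m\in\Z$, $\rho=\bar m$ and $\rho=P$. Its cells are convex parts of strips of bounded width, each with boundedly many neighbors. Their sides have directions in an absolute finite set. Each value of $\theta_m$ is taken on boundedly many cells. On $\{\rho\ge P\}$ the decomposition does not depend on $m$.

In each long slice, replace the unit cubes over $D_0$ by the prisms over $\cL_m$. In the slices of height $1$ we return gradually to the unit lattice. Fix a rational linear function $h$ whose level lines are transverse to the axes and to all the directions above. In consecutive slices, use the unit lattice on $D_0\cap\{h\le r\}$ and $\cL_m$ on $D_0\cap\{h\ge r\}$, increasing $r$ by $1$ at each slice. For $c_0$ large, the slices next to the caps are unmodified. By transversality, each strip meets the band $\{r\le h\le r+1\}$ in a set of bounded diameter. So all cells still have boundedly many faces, edges and vertices.

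For a cell $c$ over $D_0$, pick a point $y_c$ of its base off the slit. The choice depends only on that base. Let $p(c,m)$ be a point of the wall, at mid-height of the slice, nearest to the point of $\partial D_0$ with $\varphi=\theta_m(y_c)$. Since $\theta_m$ is continuous off the slit and equals $\varphi$ on $\partial D_0$, the identity permutation satisfies (a), except at faces that lie over the slit or belong to a cell crossing it.

Near such a face (b) holds, and both adjacent cells have $\theta_m(y_c)=\varphi(y_c)+m$. A suitable cyclic shift of the labels therefore gives (a).

\emph{Step 3: vertex blocks.} Here $\cK_m$ will not depend on $m$. Let $G$ be the adjacency graph of the tiles of $S_i$, and identify each tile with its center. For $y\in\partial B_i$ define a probability measure $\mu_y$ on $G$. If $y\in S_i$, it is the Dirac mass at a tile containing $y$. If $y$ lies in a cap, take the cell $c$ of the edge block adjacent to $y$. Move each $p(c,m)$ to a nearest tile of $S_i$, and let $\mu_y$ be the average over $m$ of the resulting Dirac masses. This depends neither on $N$ nor on the edge block attached to the cap. By Step 2, $d_\infty(\mu_y,\mu_{y'})\le C(1+|y-y'|)$.

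Let $\Pi_0,\dots,\Pi_I$ be given by Lemma \ref{lem:spread}, and write $rB_i$ for the concentric cube scaled by $r$. Subdivide the unit cubes in $\frac34B_i$ dyadically, so that the sides of touching cubes differ by a factor at most $2$. Make the subdivision so fine in $\frac12B_i$ that there is an integer function $j(c)\in[0,I]$ which vanishes outside $\frac12B_i$, equals $I$ on the cubes meeting $\frac14B_i$, and changes by at most $1$ between touching cubes. For a cube $c$ of level $0$, let $y\in\partial B_i$ be the radial projection of its center and set
\[
\mu_c\doteq\int\Pi_{j(c)}(x)\,d\mu_y(x).
\]
Then $d_\infty(\mu_c,\mu_{c'})\le C$ for touching cubes. The same bound holds between $\mu_c$ and the distribution of the points $p$ of a neighbor across a cap, or of a smaller Whitney cube. The number of cubes of level $0$ and the denominators of the masses depend only on $M$. So, for $N$ suitably divisible, we can choose $p(c,1),\dots,p(c,N)$ with distribution $\mu_c$, and then permutations satisfying (a).

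\emph{Step 4: lifting.} The cells of $X$ are the triples $(c,m,\xi)$ with $c\in\cK_m$ and $\xi\in f_i^{-1}(p(c,m))$, and $\xi$ is the position. Across a face we glue $(c,m,\xi)$ to $(c',m',\xi')$, where $\xi'$ is found by lifting the short path in (a). For $M$ large this path is unique up to homotopy. If the face lies in a cap, $\xi$ is close to a unique boundary circle of $\Sigma_i$, which determines the adjacent piece.

Around any vertex, either all permutations are trivial or, by (b), all $\cK_m$ coincide. So $X$ is a complex. Properties (K1)--(K3) and (3) hold by construction, and (1) follows from (a) and (H3).

For (2), take a dyadic square of side $2^{-j}$ in a tile, and suppose that $j\ge1$ or that the tile is long. The square contains at most $CN$ points $p(c,m)$ of level $j$. By (H3), its lifts have diameter at most $C2^{-j}$ and area at least $4^{-j}/(CR)$. So these cells contribute at most $CNR$. The remaining cells contribute at most $C_0M^2\cdot C_MN\le NR$.
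\end{proof}

\subsection{The network}

Fix a hole. Let $X$ be given by Lemma \ref{lem:cells}, and let $X^\circ$ and $\Sigma'$ be as in Subsection \ref{ss:thick}. The maps $\psi_i$ induce a map $\psi:X\to\R^3$. Put $k=\lceil\sqrt{NR}\,\rceil$, and let $K\asymp k$ be an even integer to be fixed below.

Stretch each leg of $\Sigma'$ from length $2M$ to length $K+2$, and cut it into rings of length $1$. The $K$ inner rings are \emph{segments}. The outer rings along the graph of a cell form its \emph{hub}, a sphere with holes. Choose a reflection of the cross-section of each leg. Extend these reflections to a PL involution $\iota$ of $\Sigma'$ that presents each hub as the double of a disc. We can arrange that $\Sigma'$ is the double of a surface $\Sigma'_+$, made of one disc for each hub and one rectangle for each segment.

Let $W^+$ be $\Sigma'\times[0,1]$ with $(\xi,0)$ identified with $(\iota\xi,0)$. Glue to it a second copy $W^-$ along $\iota(\Sigma'_+)\times\{1\}$. The result $W$ is bounded by two copies of $\Sigma'_+$, and we write $\pi:\partial W\to\Sigma'_+$ for the projection. Finally, attach a shell and set
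\[
T\doteq W\cup(\partial W\times[0,3]).
\]
We give $T$ the stretched product metric, with the scales of $\Sigma'$, and the orientation of $W^+$. The parts of $T$ over hubs and segments are PL balls that meet along discs. Up to dilation they belong to an absolute finite list.

\begin{lemma}\label{lem:net}
There is a PL embedding $E$ of $T$ into the interior of $\cD$, with constant Jacobian of modulus $\asymp(\lambda k)^{-3}$, such that $\Phi\circ E$ preserves orientation,
\[
|DE^{-1}|\le C\lambda k\quad\text{and}\quad|DE|\le C_*.
\]
If $c$ has level $j$, the part of $T$ over $\Sigma'_c$ is mapped into $\{s\asymp2^{-j}\}$, over points within distance $C2^{-j}$ of the position of $c$.
\end{lemma}

\begin{proof}
Decompose $\Sigma\times(0,1]$ into the cubes $Q\times[2^{-j-1},2^{-j}]$, where $j\ge0$ and $Q$ is a dyadic square of side $2^{-j-1}$. Assign each cell of level $j$ to such a cube over its position. Assign each face to a chain of at most $C$ adjacent cubes joining the cubes of its two cells. This is possible by Lemma \ref{lem:cells}(1). By Lemma \ref{lem:cells}(2), each cube is used at most $Ck^2$ times.

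In each cube embed a box as in Lemma \ref{lem:route}, of side $Ck$. We do this with bounded distortion and, by Lemma \ref{lem:moser}, with constant Jacobian, so that the box fills a fixed fraction of the cube. The boxes of adjacent cubes are to meet in a common square patch of their bottom faces, with matching terminals, and nowhere else. We take enough terminals to give a private one to each passage of a chain through a patch. Outside the patches, give each cell a private row of $C$ bottom voxels, with one terminal for each of its faces.

Lemma \ref{lem:route} now provides disjoint paths, one for each face, which join the rows of its two cells and consist of between $k$ and $Ck$ voxels. Let $K\asymp k$ be an even upper bound for their lengths, independent of the hole. Distribute the $K$ segments of each leg among the voxels of its path, between $1$ and $C$ in each.

Embed the part of $T$ over each hub in its row, and each group of segments in its voxel, with the required orientation. The images should touch the boundary only in small central squares of the faces through which the path passes, parametrized in a standard way. Near a cell $c$, voxels have diameter $\asymp a(c)/k$, while the parts of $T$ have diameter $\asymp\lambda a(c)$. So for a small fixed $c_1>0$ the images can be given $c_1(\lambda k)^{-3}$ times the volume of these parts. Lemma \ref{lem:moser} then makes the Jacobian constant. Since all ratios of scales are powers of $2$, these maps come, up to dilation, from a finite list independent of $M$ and $N$. The bounds follow.
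\end{proof}

\subsection{The inductive step}

Given the value $t$ of the hole, define $t'>0$ by
\begin{equation}\label{weights}
N\big(g'(t')-g'(-t')\big)=|g'(t)|.
\end{equation}
By \eqref{G}, $t'\asymp N^{-\gamma}|t|$.

\begin{prop}\label{prop:step}
The parameters can be chosen so that the following holds for every hole of value $t$ and cost $L$. The interior of its collar contains two disjoint copies $V^\pm$ of $X^\circ$ and the collars of two new holes, of values $\pm t'$ and cost at most $L/2$, attached to $V^\pm$ along $\Sigma'$. Moreover there is a map $u$ on $\Phi(\cD)$ such that:
\begin{enumerate}
\item $u=\psi$ on $V^\pm$, and $u$ is the background of the new holes on their collars;
\item $\det Du=\pm t'$ a.e.\ on $V^\pm$, and $\det Du=0$ a.e.\ elsewhere;
\item $u-U_0\circ\Phi^{-1}$, extended by zero, is Lipschitz with constant $C_*L$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Stretching the legs and then applying $E$ multiplies the volume of $\Sigma'\times[0,1]$ by a constant
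\[
\kappa\asymp\frac1{(\lambda k)^3}\cdot\frac{K+2}{2M}\asymp\frac{R^2}{NM}.
\]
Set $\sigma=|t|/(\kappa t')$, so that $\sigma\asymp MN^{1+\gamma}/R^2$. Choose $R\asymp\sqrt{MN^{1+\gamma}}$ such that $1/C\le\sigma\le1/2$ for all $t$. For given $M$, a large $N$ makes this compatible with all earlier requirements on $R$, and with $K\ge2M$. Since $\gamma\ge1$,
\begin{equation}\label{gain}
\lambda k\asymp\sqrt{N/R}\le CM^{-1/4}.
\end{equation}

\emph{Step 2: the new sheets.} Up to dilation there are only finitely many balls $c^\circ$, with their squares and scales. Hence, for $\Lambda$ large, there is a PL function $\eps:\Sigma'\to(0,1)$ with $|D\eps|\le1$ in unit squares, equal to one small constant on all middle curves, such that for every cell
\[
\big|\{(\xi,\tau):\xi\in\Sigma'_c,\ 0\le\tau\le\eps(\xi)\}\big|=|c^\circ|/\Lambda.
\]
The volume on the left is that of (H1) for $\Sigma'$. After the identification $(\xi,0)\sim(\iota\xi,0)$ this set is a PL ball, which meets its neighbors in discs. Extend the map $(\xi,\eps(\xi))\mapsto\xi$ first over the discs and then over the balls, and apply Lemma \ref{lem:moser}. We obtain a PL homeomorphism
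\[
\Theta:\{0\le\tau\le\eps(\xi)\}/\!\sim\ \longrightarrow X^\circ
\]
with Jacobian $\Lambda$ and $|D\Theta|\le C_*$.

Write the points of $W^\pm$ as $(\xi,\sigma\tau)$, with $\xi$ in the unstretched surface $\Sigma'$. Define $U$ on both copies by
\[
U(\xi,\sigma\tau)\doteq\begin{cases}\psi(\Theta(\xi,\tau))&\text{if }\tau\le\eps(\xi),\\ \psi(\xi)&\text{if }\tau\ge\eps(\xi).\end{cases}
\]
Let $V^\pm$ be the image of $\{\tau\le\eps\}\subset W^\pm$ under $\Phi\circ E$. The new holes have the surface $\Sigma'$, the block maps of Subsection \ref{ss:thick} followed by $\psi$, and the embeddings
\[
\Phi^\pm(\xi,s)\doteq\Phi\circ E\big(\xi,\sigma(\eps(\xi)+s)\big),\qquad\text{taken in }W^\pm.
\]
The Jacobian of $\Phi^\pm$ is $\pm\sigma\kappa\Lambda/|t|=\pm\Lambda/t'$. So these are holes of values $\pm t'$, and the same computation gives $\det Du=\pm t'$ on $V^\pm$ for $u=U\circ(\Phi\circ E)^{-1}$.

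The block maps have bounded derivative, undoing the stretch does not increase lengths, and $\sigma\ge1/C$. By Lemma \ref{lem:net} and \eqref{gain}, the new cost is therefore at most $C\lambda kL\le CM^{-1/4}L$. We fix $M$ so that this is at most $L/2$.

\emph{Step 3: return to the background.} On $\partial W$ we have $U=\psi\circ\pi$. Let $H_\tau$, $0\le\tau\le1$, be a PL deformation retraction of $\Sigma'_+$ onto a graph. Regard $\Sigma'_+$ as $\Sigma'_+\times\{1\}\subset W^+$, and let $H'_\tau:\partial W\to T$, $2\le\tau\le3$, be a PL homotopy from $H_1\circ\pi$ to $z\mapsto(z,3)$. Both can be chosen to respect the decomposition into hubs and segments, whose parts in $\Sigma'_+$ and $T$ are contractible. On the shell $\partial W\times[0,3]$ set
\[
U(z,\tau)\doteq\begin{cases}
\psi(H_\tau\pi z)&\text{if }0\le\tau\le1,\\
(2-\tau)\,\psi(H_1\pi z)+(\tau-1)\,U_0(E(H_1\pi z))&\text{if }1\le\tau\le2,\\
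U_0(E(H'_\tau z))&\text{if }2\le\tau\le3.
\end{cases}
\]
Each of the three formulas factors through a two-dimensional polyhedron, so the Jacobian vanishes. On $\partial T$ we have $U=U_0\circ E$. We let $u=U\circ(\Phi\circ E)^{-1}$ on the image of $T$, and $u=U_0\circ\Phi^{-1}$ on the rest of the collar. This gives (1) and (2).

A cell $c$ is within distance $C_*a(c)$ of the image of its position under $f$. By Lemma \ref{lem:net}, over $\Sigma'_c$ we thus have $|U-U_0\circ E|\le C_*\|D\psi\|_\infty a(c)$, and the same bound holds for the two terms interpolated in the middle formula. Hence $|DU|\le C_*\|D\psi\|_\infty$, and $u\circ\Phi-U_0$ tends to zero at $\Sigma$. Now (3) follows from \eqref{ext}.
\end{proof}

\subsection{The iteration}

Apply Subsection \ref{ss:thick} to the complex of unit cubes in $\R^3$, all of size $1$, and to its translate by $(\frac12,\frac12,\frac12)$. We get disjoint periodic neighborhoods of the two $1$-skeleta, with boundaries $\Sigma^1$ and $\Sigma^2$. Let $A_1,A_2$ be the closures of their complements, and let $A_3=A_1\cap A_2$. Since the two skeleta are dual, $A_3$ is periodically PL homeomorphic to $\Sigma^1\times[0,1]$.

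Take disjoint copies of $A_1,A_2,A_3$. For $i=1,2$, attach one collar $\Sigma^i\times[0,1]$ to $A_i$ and another to $A_3$, and glue the two collars along $\Sigma^i\times\{1\}$. The result differs from $\R^3$ only by the insertion of product regions, so it is periodically PL homeomorphic to $\R^3$. We choose the homeomorphism to preserve the orientation of $A_1$ and $A_2$. It then reverses that of $A_3$.

By a dilation and Lemma \ref{lem:moser} on the torus, we can assume that it preserves volume on each $A_i$ and multiplies volume by $\Lambda$ on the collars. The four collars become holes of value $\pm1$ and of cost at most some $L_0<\infty$. They form generation $0$. Let $u_0$ be the inclusion on each $A_i$ and the background on the collars. Then $u_0(x)-Ax$ is periodic for some matrix $A$. The Jacobian of $u_0$ is $1$ on $A_1\cup A_2$, $-1$ on $A_3$, and $0$ on the collars.

Given $u_l$, apply Proposition \ref{prop:step} to all holes of generation $l$. This defines $u_{l+1}$ and the holes of generation $l+1$. The difference $u_{l+1}-u_l$ has Lipschitz constant at most $C_*2^{-l}L_0$ and vanishes on the periodic set $A_1\cup A_2\cup A_3$. So $u_l-u_0$ converges in $W^{1,\infty}(\R^3)$. The limit $u$ of the $u_l$ is Lipschitz, $u(x)-Ax$ is bounded, and $\det Du$ equals $1$ on $A_1$ and $-1$ on $A_3$. It remains to prove \eqref{EL}.

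\subsection{The equation}

Equation \eqref{EL} says that $\int g'(\det Du)\,d\eta\wedge u^*\omega=0$ for all $\eta\in\Lip_c(\R^3)$ and all constant $2$-forms $\omega$. We approximate $u$ by exact solutions of the corresponding linear equation.

Fix $l$. For each block choose a PL map $r_i$ from $B_i$ onto a tree in $B_i$, which sends each cap to its center and has $|Dr_i|\le C_*$. On a collar of generation $l$ and value $t$, put $\tau=\min(2s,2-2s)$ and
\[
v(\xi,s)\doteq\psi_i\big((1-\tau)f_i(\xi)+\tau\,r_i(f_i(\xi))\big),\qquad\beta\doteq g'(t)\,1_{\{s<1/2\}}.
\]
Elsewhere put $v=u_l$ and $\beta=g'(\det Du_l)$. By \eqref{ext}, $v$ is Lipschitz, and $|Dv|\le C_*2^{-l}L_0$ on the collars of generation $l$. Hence $\beta\cof^T(Dv)$ converges in $L^\infty$ to $g'(\det Du)\cof^T(Du)$ as $l\to\infty$.

\begin{lemma}\label{lem:flux}
Consider a hole of generation at most $l$ and value $t$.
\begin{enumerate}
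\item If $\beta\ne0$ at $(\xi,s)\in\cD$, then $v(\xi,s)\in\psi_i(B_i)$ for some piece $\Sigma_i$ within distance $M/2$ of $\xi$.
\item For every Lipschitz function $\eta$ with compact support in $\Sigma\times[0,1]$,
\begin{equation}\label{flux}
\int_{\Phi(\cD)}\beta\,d\eta\wedge v^*\omega=|g'(t)|\int_\Sigma\eta\,v^*\omega.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on the generation. In generation $l$, (1) is clear. Property (2) is Stokes' theorem on $\Sigma\times[0,\frac12]$, because $v$ has rank at most $1$ on $\{s=\frac12\}$ and $\det D\Phi$ has the sign of $t$. Now assume the lemma for the two holes produced by a given one.

A point with $\beta\neq0$ lies in a copy of some $c^\circ$, or in a new collar over some $\Sigma'_c$. Since the legs have length $2M$, the inductive hypothesis shows that
\begin{equation}\label{range}
\begin{gathered}
\text{its image lies in $\psi(c^\circ)$ in the first case, and in the second case in the image}\\
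\text{of the block around a vertex or edge of $c$ or of a neighbor of $c$.}
\end{gathered}
\end{equation}
By Lemma \ref{lem:cells}(1) and Lemma \ref{lem:net}, these sets lie in images of blocks $B_i$ whose pieces are within distance $C$ of the point. This proves (1), as $M$ is large.

For (2), suppose first that $\eta$ vanishes near $\Sigma$, so that only finitely many cells are involved. By Stokes' theorem, $V^\pm$ contributes $-|g'(\pm t')|\int_{\Sigma'}\eta\,v^*\omega$ to the left side of \eqref{flux}. By induction, the attached collar contributes the opposite. So the left side is zero. By a cutoff in $s$, the same holds whenever $\eta=0$ on $\Sigma$. Thus both sides of \eqref{flux} depend only on $\eta|_\Sigma$, and we may assume that $\eta$ is supported very close to a point $\xi_0\in\Sigma$.

Choose a small neighborhood $O$ of $\xi_0$ in $\cD$, over which $f$ is injective. All cells relevant to $O$ are then small Whitney cubes near $f(\xi_0)$. Let $G$ be a small ball around $v(\xi_0)$. By (H4), the image of the wall divides $G$ into two components. Let $G_{\rm in}$ be the one in the image of the block, or of the two adjacent blocks.

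By \eqref{range} and Lemma \ref{lem:net}, if $G$ is small, the points of $O$ with $v\in G$ that lie on $\Sigma$ or have $\beta\ne0$ form a relatively compact subset of $O$. Let $\chi\in\Lip_c(O)$ equal $1$ near this subset. Every $\eta$ as above agrees on $\Sigma$ with $\chi\,\zeta\circ v$ for some $\zeta\in\Lip_c(G)$. For this test function, the area formula turns the left side of \eqref{flux} into
\[
\int_GF\,d\zeta\wedge\omega,\qquad F(y)\doteq\sum_{x\in O,\ v(x)=y}\beta(x)\sgn\det Dv(x).
\]
By \eqref{range}, $F=0$ outside $G_{\rm in}$. If $\zeta$ is supported in $G_{\rm in}$, the test function vanishes on $\Sigma$ and the integral is zero. So $F$ is constant in $G_{\rm in}$.

We compute the constant near the image of the center of a small Whitney cube. By \eqref{range} the new collars do not contribute there. By Lemma \ref{lem:cells}(3), exactly $N$ copies of the cube in $V^+$ and $N$ copies in $V^-$ do. Hence $F=N(g'(t')-g'(-t'))=|g'(t)|$ by \eqref{weights}. Stokes' theorem in $G_{\rm in}$ now gives \eqref{flux}.
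\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta\in\Lip_c(\R^3)$. By Stokes' theorem, the contributions of $A_1,A_2,A_3$ to $\int\beta\,d\eta\wedge v^*\omega$ cancel those of the four collars of generation $0$, given by \eqref{flux}. So $\dv(\beta\cof^T(Dv))=0$ in $\R^3$. Letting $l\to\infty$ yields \eqref{EL} for $u$.
\end{proof}

\section{Approximate solutions}\label{s:approx}

\begin{proof}[Proof of Theorem \ref{thm:cpt}]
Let $u$ and $A$ be given by Theorem \ref{thm:main}, and set $u_j(x)=u(jx)/j$. These maps are equi-Lipschitz critical points with $|u_j-Ax|\le C/j$. Hence $\det Du_j$ converges weakly-$*$ to $d\doteq\det A$.

The function $g(t)-g(d)-g'(d)(t-d)$ is nonnegative, and it is positive at $t=1$ or at $t=-1$. The Jacobian of $u_j$ takes each of these two values on a set of measure bounded from below, for large $j$. Therefore
\begin{equation}\label{gapE}
\liminf_{j\to\infty}\E(u_j)>g(d).
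\end{equation}
This excludes strong convergence along any subsequence, and proves (1).

For (2), interpolate between $u_j$ and $Ax$ in a boundary layer of width $1/j$. The resulting maps are equi-Lipschitz, have the boundary values of $u_j$, and their energies converge to $g(d)$. Now use \eqref{gapE}.

For (3), let $(A,B)$ be a weak-$*$ limit point. By \eqref{EL} and the div-curl lemma, $BA^T$ is the corresponding weak limit of $(\det Du_j)^2\id$. If $B=\det(A)\cof^T(A)$ a.e., this limit would be $d^2\id$, contradicting \eqref{gapE}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} G. Alberti, S. Bianchini and G. Crippa, \emph{Structure of level sets and Sard-type properties of Lipschitz maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{12} (2013), 863--902.

\bibitem{BG} S. Bianchini and N. A. Gusev, \emph{Steady nearly incompressible vector fields in 2D: chain rule and renormalization}, arXiv:1408.2932.

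\bibitem{DS} C. De Lellis and E. Spadaro, \emph{Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{14} (2015), 1239--1269.

\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

\bibitem{GT} A. Guerra and R. Tione, \emph{Regularity and compactness for critical points of degenerate polyconvex energies}, arXiv:2401.16315.

\bibitem{HP} A. Henriques and I. Pak, \emph{Volume-preserving PL-maps between polyhedra}, preprint, 2004.

\bibitem{KMS} B. Kirchheim, S. M\"uller and V. \v Sver\'ak, \emph{Studying nonlinear PDE by geometry in matrix space}, in: Geometric Analysis and Nonlinear Partial Differential Equations, Springer, 2003, 347--395.

\bibitem{Ku} G. Kuperberg, \emph{A volume-preserving counterexample to the Seifert conjecture}, Comment. Math. Helv. \textbf{71} (1996), 70--97.

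\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{T} R. Tione, \emph{Critical points of degenerate polyconvex energies}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2203.12284.

\end{thebibliography}

\end{document}
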